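\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ex}{ex}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of accessibility for partially acylindrical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Hill} Hill bounds the number of orbits of edges in a tree on which a group acts $k$--acylindrically outside a family of subgroups of finite height. We give a short self-contained proof of both parts of this theorem, without weakening the constants, by following a weighted Euler characteristic as a Cayley graph is folded onto the tree. The proof also shows that the part stated for finitely presented groups holds for all finitely generated groups, with a bound linear in the rank.
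\end{abstract}

An accessibility theorem limits the number of edges in a splitting of a group $G$. The oldest is Grushko's theorem on free products \cite{Grushko}. Linnell \cite{Linnell} treated finitely generated groups split over finite subgroups of bounded order, and Dunwoody \cite{DunwoodyFolding} later reproved this using the folds of Stallings \cite{Stallings}. For finitely presented groups one can allow all finite edge groups \cite{DunwoodyFP}, and even all small ones \cite{BF}.

A second line of results restricts the stabilisers of long paths in the Bass--Serre tree. Sela \cite{Sela} obtained a bound when these are trivial, and Weidmann \cite{WeidmannNielsen} made it explicit. Stabilisers of bounded order were handled by Delzant \cite{Delzant} for finitely presented groups and by Weidmann \cite{Weidmann} for finitely generated ones. Hill \cite{Hill} replaced the bound on their order by a family $\cP$ of subgroups in which chains have bounded length. The arguments of \cite{DunwoodyFolding,Weidmann,Hill} all carry a forest along a sequence of folds. After each fold the forest is rebuilt, in a way that depends on the type of the fold and on its position relative to the forest. Hill then extends this argument twice, once for finitely presented groups, starting from Dunwoody's resolution, and once for finitely generated groups.

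In this paper we prove Hill's theorem with no forest to maintain. We give weights to the vertices as well as the edges, and consider the total weight of the edges minus that of the vertices. A three-line inequality (Lemma~\ref{lem:super}) shows that folding cannot increase this quantity. Only one kind of fold has to be examined, in three short cases, and the acting group never changes. Since the weight of a subgroup depends only on its fixed tree, the two parts of the theorem have a single proof.

Several ingredients come from the earlier proofs. Weights that halve on passing to a larger group appear in \cite{Weidmann,Hill}, as does the idea of setting aside a few short paths whenever the complexity drops. Weidmann also arranges for edge groups to agree before identifying two edges. Our graphs over a tree are an equivariant form of the $\mathbb{A}$--graphs of \cite{KMW}, the difference of weights imitates the Euler characteristic of a graph of finite groups, and the final count is a variant of \cite[Lemma~5.1]{Hill}. No result of these papers is used: we need only elementary facts about actions on trees \cite{Serre}.

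Section~\ref{sec:statements} states the theorem and deduces Hill's from it. Section~\ref{sec:weights} introduces the weights, Section~\ref{sec:folds} contains the folding argument, and Section~\ref{sec:count} counts the edges.

\section{Statement of results}\label{sec:statements}

Actions on trees are simplicial and without inversions. We write $G_\sigma$ for the stabiliser of a vertex or edge $\sigma$, and $\rank G$ for the least number of generators of $G$. A loop contributes $2$ to the valence of its vertex. The terminology below is that of \cite{Hill}.

\begin{definition}
Let $\cP$ be a conjugation invariant set of subgroups of $G$. It has \emph{height} $M$ if its longest strictly increasing chain has $M$ members. A subgroup is \emph{larger than $\cP$} if it lies in no member of $\cP$. A \emph{minimal extension} of a subgroup $L$ is a minimal element of $\{Q\in\cP : L\leqslant Q\}$. A subgroup $K$ is \emph{$\cP$--closed} if it contains all minimal extensions of all its subgroups.
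\end{definition}

\begin{definition}
An action of $G$ on a tree $T$ is
\begin{itemize}
\item \emph{$\cP$--closed} if every edge stabiliser is $\cP$--closed;
\item \emph{$k$--acylindrical on groups larger than $\cP$} if no such group fixes pointwise a reduced path of $k+1$ edges;
\item \emph{minimal} if $T$ has no proper invariant subtree;
\item \emph{partially reduced} if it is minimal and either $T/G$ is a single loop, or every vertex $v$ such that $G_v$ fixes an edge and lies in a member of $\cP$ has valence at least $3$ in $T/G$;
\item \emph{reduced} if the previous condition holds with the words ``and lies in a member of $\cP$'' deleted.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated non-cyclic group, let $\cP$ be a conjugation invariant set of subgroups of height $M$, and let $k\geq1$. Suppose that an action of $G$ on a tree $T$ is $\cP$--closed, partially reduced, and $k$--acylindrical on groups larger than $\cP$. Put
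\[
N=2^M(\rank G-1).
\]
Then the number of edges of $T/G$ is at most
\begin{enumerate}[label=(\roman*)]
\item $(k+\frac12)N$ in all cases;
\item $\max(k,\frac32)\,N$ if the action is reduced;
\item $kN$ if no edge stabiliser belongs to $\cP$.
\end{enumerate}
\end{theorem}

Both parts of Hill's main theorem \cite[Theorem~1.12]{Hill} follow at once.

\begin{corollary}\label{cor:hill}
Let $G$ be finitely generated, let $\cP$ be a conjugation invariant set of subgroups of height $M$, and let $k\geq0$. Suppose that an action of $G$ on a tree $T$ is partially reduced and $k$--acylindrical on groups larger than $\cP$.
\begin{enumerate}[label=(\alph*)]
\item If the action is $\cP$--closed, then $T/G$ has at most $(2k+1)2^MC(G)$ edges, where $C(G)=2\rank G$.
\item Suppose that $\cP$ is closed under taking subgroups and $G$ is not cyclic. If $k\geq1$, then $T/G$ has at most $\frac{2k+1}{2}\,2^M(\rank G-1)$ edges. If the action is reduced and $k>1$, or if no edge stabiliser belongs to $\cP$, then $T/G$ has at most $2^Mk(\rank G-1)$ edges.
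\end{enumerate}
\end{corollary}

\begin{proof}
(a) For non-cyclic $G$ apply Theorem~\ref{thm:main}(i), with $1$ in place of $k$ if $k=0$. If $G$ is cyclic, then $T$ is a point or a line on which $G\cong\mathbb{Z}$ acts freely. In the second case the trivial group is not larger than $\cP$ and every vertex of $T/G$ has valence $2$, so $T/G$ is a single loop.

(b) A subgroup with a minimal extension now belongs to $\cP$ and is its own unique minimal extension. Hence every action is $\cP$--closed, and Theorem~\ref{thm:main} applies when $k\geq1$. If $k=0$ and no edge stabiliser belongs to $\cP$, then $T$ has no edges.
\end{proof}

\begin{remark}
In part (a) Hill also assumes that $G$ is finitely presented and that $\cP$ satisfies a further condition, called $(\dagger)$ in \cite{Hill}. Neither assumption is needed.

The first bound of part (b) is printed in \cite{Hill} without the provisos that $G$ is non-cyclic and $k\geq1$, but it is false without them. Take $\cP=\{1\}$, so that $M=1$. The group $\mathbb{Z}$ acts on a line with one orbit of edges. The free group of rank $r\geq2$ acts freely on a trivalent tree with $3(r-1)$ orbits of edges, and this action is $0$--acylindrical; Weidmann \cite{Weidmann} makes the same observation. The proof of (a) gives the bounds $1$ and $\frac32N$ in these two excluded cases, and the examples attain them.
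\end{remark}

\section{Weights}\label{sec:weights}

From now on $G$, $\cP$, $T$, $k$ and $N$ are as in Theorem~\ref{thm:main}. Since $N\geq1$, we may assume that $T$ is not a point and that $T/G$ is not a single loop. By minimality $T$ is then unbounded and has no vertex of valence $1$. For $H\leqslant G$ let $\Fix H$ be the subtree of $T$, possibly empty, that $H$ fixes pointwise.

\begin{definition}
A subgroup $H$ is \emph{wide} if $\Fix H$ has diameter greater than $k$, and \emph{narrow} otherwise. A narrow subgroup has \emph{weight} $w(H)=0$. A wide subgroup has weight $w(H)=2^n$, where $n$ is the largest integer for which there is a chain
\[
\Fix H=\Fix H_1\supsetneq\Fix H_2\supsetneq\dots\supsetneq\Fix H_n
\]
with every $H_i$ wide.
\end{definition}

Weights are invariant under conjugation, and the trivial group is wide.

\begin{lemma}\label{lem:weights}
Let $H\leqslant K\leqslant G$.
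\begin{enumerate}[label=(\alph*)]
\item If $H$ is wide, then the pointwise stabiliser $\overline H$ of $\Fix H$ belongs to $\cP$.
\item The weight $w(H)$ is an even integer, and $w(H)\leq2^M$.
\item If $\Fix K=\Fix H$ then $w(K)=w(H)$. Otherwise $w(K)\leq\frac12w(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\overline H$ fixes a reduced path of $k+1$ edges, so it lies in a member of $\cP$. As $\cP$ has finite height, $\overline H$ has a minimal extension $Q$. The stabiliser of each edge of $\Fix H$ is $\cP$--closed, so it contains $Q$. The intersection of these stabilisers is $\overline H$, whence $\overline H=Q$.

(b) A chain as in the definition gives a chain $\overline H_1<\dots<\overline H_n$ in $\cP$, which is strict because $\Fix\overline H_i=\Fix H_i$. Thus $1\leq n\leq M$ for wide $H$.

(c) The weight depends only on the fixed tree. If $\Fix K\subsetneq\Fix H$ and $K$ is wide, then any chain starting at $\Fix K$ can be lengthened by putting $\Fix H$ in front. If $K$ is narrow then $w(K)=0$.
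\end{proof}

\begin{lemma}\label{lem:super}
If $H\leqslant A\cap B$, then $w(A)+w(B)\leq w(H)+w(\langle A,B\rangle)$.
\end{lemma}

\begin{proof}
If $\Fix A=\Fix H$, then $\Fix\langle A,B\rangle=\Fix A\cap\Fix B=\Fix B$, and equality holds. The same is true if $\Fix B=\Fix H$. Otherwise $w(A)$ and $w(B)$ are both at most $\frac12w(H)$.
\end{proof}

\begin{definition}
A \emph{graph over $T$} is a connected graph $X$, possibly with multiple edges, on which $G$ acts with finitely many orbits, together with an equivariant graph map $f\colon X\to T$ taking edges to edges. A \emph{cell} is a vertex or an edge. We put $w(\sigma)=w(G_\sigma)$ for a cell $\sigma$ of $X$, and call $\sigma$ wide or narrow according as $G_\sigma$ is. The \emph{excess} of $X$ is
\[
\ex(X)=\sum_{e}w(e)-\sum_{v}w(v),
\]
where $e$ and $v$ run over representatives for the orbits of edges and of vertices.
\end{definition}

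The stabiliser $G_\sigma$ fixes $f(\sigma)$, but may be smaller than $G_{f(\sigma)}$. No edge of $X$ is inverted, so the endpoints of a narrow edge are narrow. The map $f$ is surjective because $T$ is minimal.

Our starting point is the following example. Choose a vertex $t_0$ of $T$ and a generating set of size $\rank G$. For each generator $s$ choose an edge path of positive length from $t_0$ to $st_0$, not necessarily reduced. Subdividing the Cayley graph and mapping its edges along the translates of these paths gives a graph $X_0$ over $T$. The action on $X_0$ is free and the quotient is a subdivided rose, so every cell is wide and
\begin{equation}\label{eq:start}
\ex(X_0)=w(1)(\rank G-1)\leq N.
\end{equation}
In particular $T/G$ is finite, and $T$ is a graph over itself.

\section{Folding}\label{sec:folds}

We shall fold $X_0$ towards $T$. The excess takes no account of narrow edges, so we control them separately, by asking that each connected piece of the narrow part of the graph stay close to a ``centre'' in $T$. When a fold joins two pieces with different centres the excess drops by at least $2$, and this pays for the at most $2k$ edges needed to connect the centres.

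For an invariant set $F$ of edges of $T$, an \emph{$F$--block} is a component of the subgraph formed by $F$ and all the vertices of $T$. The $F$--blocks are disjoint subtrees permuted by $G$.

\begin{definition}
A \emph{marking} of a graph $X$ over $T$ consists of an invariant set $F$ of edges of $T$ and an equivariant map $c$ from the narrow vertices of $X$ to the set of $F$--blocks, such that
\begin{enumerate}[label=(M\arabic*)]
\item $c(u)=c(v)$ whenever $u$ and $v$ are the endpoints of a narrow edge;
\item $|F/G|+k\ex(X)\leq kN$.
\end{enumerate}
A \emph{morphism} of marked graphs $(X,F,c)\to(X',F',c')$ is an equivariant graph map $\pi\colon X\to X'$ commuting with the maps to $T$, such that $F\subseteq F'$ and $c(v)\subseteq c'(\pi(v))$ for every narrow vertex $v$.
\end{definition}

A composite of morphisms is a morphism. By \eqref{eq:start}, the graph $X_0$ has a marking with $F=\emptyset$.

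For a narrow vertex $v$ of a marked graph, let $p_v$ be the shortest path in $T$ from $f(v)$ to $c(v)$. The narrow group $G_v$ fixes $f(v)$ and preserves $c(v)$. Therefore
\begin{equation}\label{eq:short}
p_v\subseteq\Fix G_v,\quad\text{and $p_v$ has at most $k$ edges.}
\end{equation}

The aim of this section is the following statement.

\begin{proposition}\label{prop:marking}
The tree $T$ has a marking.
\end{proposition}

We first treat a fold that changes no edge stabiliser.

\begin{lemma}\label{lem:fold}
Let $(X,F,c)$ be a marked graph. Let $e=[x,y]$ and $e_0=[x,y_0]$ be edges in different orbits with $f(e)=f(e_0)$ and $G_e\leqslant G_{e_0}$. Form $X'$ by identifying $ge$ with $ge_0$ and $gy$ with $gy_0$ for all $g\in G$. Then $X'$ has a marking for which the quotient map is a morphism.
\end{lemma}

\begin{proof}
The map $f$ descends, so $X'$ is a graph over $T$. As a $G$--set, its edge set is that of $X$ with the orbit of $e$ removed. Let $y'$ be the common image of $y$ and $y_0$; the other orbits of vertices are unchanged. Put $H=G_e$, $A=G_y$ and $B=G_{y_0}$, so that $H\leqslant A\cap B$, and let $\Delta=\ex(X)-\ex(X')$.

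If $y$ and $y_0$ lie in different orbits, then
\[
G_{y'}=\langle A,B\rangle\quad\text{and}\quad\Delta=w(H)+w(y')-w(A)-w(B).
\]
If $y_0=hy$ for some $h\in G$, then
\[
G_{y'}=\langle A,h\rangle\quad\text{and}\quad\Delta=w(H)+w(y')-w(A).
\]
In both cases $\Delta\geq0$, by Lemma~\ref{lem:super} and Lemma~\ref{lem:weights}(c) respectively.

If $y'$ is wide, then so are $y$, $y_0$ and $e$, and the marking carries over unchanged. Suppose that $y'$ is narrow. It is enough to find an invariant set $F'\supseteq F$ with $|F'/G|\leq|F/G|+k\Delta$, and a $G_{y'}$--invariant $F'$--block $Z$ containing whichever of $c(y)$ and $c(y_0)$ are defined. Indeed, we then put $c'(gy')=gZ$, and for any other narrow vertex $v$ we let $c'(v)$ be the $F'$--block containing $c(v)$. Condition (M2) is clear, and (M1) holds because every narrow edge of $X'$ is the image of a narrow edge of $X$.

Let $t=f(y)=f(y_0)$. This vertex is fixed by $G_{y'}$.

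\smallskip\noindent\textbf{Case 1.} \emph{Both $y$ and $y_0$ are wide.} Take $F'=F$ and let $Z$ be the block containing $t$.

\smallskip\noindent\textbf{Case 2.} \emph{The edge $e$ is narrow.} Then $e_0$ is narrow too, so $c(y)=c(x)=c(y_0)$. This block is preserved by $A$, by $B$, and by any element taking $y$ to $y_0$. Take it as $Z$, with $F'=F$.

\smallskip\noindent\textbf{Case 3.} \emph{The edge $e$ is wide and one of $y,y_0$ is narrow.} What follows uses only $H\leqslant A\cap B$ and the formulas for $\Delta$, so by symmetry we may assume that $y$ is narrow. Both formulas then give $\Delta=w(H)-w(B)$, since in the second $w(B)=w(A)=0$.

If $\Delta>0$, then $\Delta\geq2$ because weights are even. Form $F'$ by adding to $F$ the orbits of the edges of $p_y$, and those of $p_{y_0}$ if $y_0$ is narrow. By \eqref{eq:short} this adds at most $2k\leq k\Delta$ orbits. Let $Z$ be the $F'$--block containing $t$.

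If $\Delta=0$, then $w(B)=w(H)>0$. So $y_0$ is wide and not in the orbit of $y$, and Lemma~\ref{lem:weights}(c) gives
\[
\Fix B=\Fix H\supseteq\Fix A\supseteq p_y.
\]
Thus $G_{y'}=\langle A,B\rangle$ fixes the endpoint of $p_y$ in $c(y)$. Take $F'=F$ and $Z=c(y)$.
\end{proof}

An arbitrary fold reduces to this one after attaching an auxiliary edge.

\begin{lemma}\label{lem:identify}
Let $\sigma$ and $\tau$ be cells of a marked graph $X$ with $f(\sigma)=f(\tau)$. Then some surjective morphism from $X$ to a marked graph identifies $\sigma$ with $\tau$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ and $\tau$ are edges with a common endpoint $x$. Let $K=G_x\cap G_{f(\sigma)}$, which contains $G_\sigma$ and $G_\tau$. Attach a new edge $e_0$ over $f(\sigma)$, joining $x$ to a new vertex $y_0$, and extend equivariantly so that $e_0$ and $y_0$ both have stabiliser $K$. This leaves the excess unchanged. If $K$ is narrow then so is $x$, and we put $c(gy_0)=c(gx)$. The inclusion of $X$ in the enlarged graph is a morphism.

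Now fold $\sigma$ onto $e_0$ by Lemma~\ref{lem:fold}. If $\tau=g\sigma$ for some $g\in G$, then $g$ fixes the edge $f(\sigma)$. Hence $gx$ is the endpoint of $\tau$ over $f(x)$, namely $x$. So $g\in K$, and $\tau$ has also been identified with $e_0$. If $\tau$ is not in the orbit of $\sigma$, apply Lemma~\ref{lem:fold} again to fold $\tau$ onto $e_0$. The composite morphism is surjective because $e_0$ is the image of $\sigma$.

Next suppose that $\sigma$ and $\tau$ are distinct vertices, and join them by a path in $X$. Its image is a closed path in a tree, so two consecutive edges have the same image. Identifying them leaves $\sigma$ and $\tau$ joined by a shorter path, and we finish by induction. Finally, if $\sigma$ and $\tau$ are any edges, identify a pair of corresponding endpoints and then use the first case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
Marked graphs exist and $T/G$ is finite. So we can choose a marked graph $(X,F,c)$ with $|F/G|$ as large as possible and, subject to this, with
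\[
\sum_{\sigma\in X/G}\bigl(1+w(\sigma)\bigr)
\]
as small as possible, the sum being over all orbits of cells. A surjective morphism $\pi\colon(X,F,c)\to(X',F',c')$ cannot increase this sum. By our choice, then, $F'=F$, the map $\pi$ is bijective on orbits and preserves weights, and $c'\circ\pi=c$ on narrow vertices. Applying this to the morphisms of Lemma~\ref{lem:identify} gives three conclusions.
\begin{itemize}
\item Cells with the same image under $f$ lie in the same orbit. So $f$ is bijective on orbits.
\item Narrow vertices with the same image under $f$ have the same value of $c$.
\item The map $f$ preserves weights. This is clear for narrow cells. Let $\sigma$ be wide, let $g\in G_{f(\sigma)}$, and choose $\pi$ identifying $\sigma$ with $g\sigma$. Then $G_{\pi(\sigma)}$ contains $G_\sigma$ and $g$, and has the same non-zero weight as $G_\sigma$. By Lemma~\ref{lem:weights}(c), $g$ fixes $\Fix G_\sigma$ pointwise. Hence $\Fix G_{f(\sigma)}=\Fix G_\sigma$.
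\end{itemize}
It follows that $\ex(T)=\ex(X)$, that the narrow cells of $X$ are exactly the preimages of those of $T$, and that $(F,c)$ descends to a marking of $T$.
\end{proof}

\section{Counting the edges}\label{sec:count}

Fix a marking $(F,c)$ of $T$. A \emph{half-edge} is an orbit of pairs $(v,e)$, where $v$ is an endpoint of the edge $e$ of $T$. The valence of a vertex of $T/G$ is the number of half-edges at it. Among the half-edges with $e$ wide, let $a$ be the number with $v$ narrow and $b$ the number with $v$ wide. There are thus $\frac12(a+b)$ orbits of wide edges.

\begin{lemma}\label{lem:wide}
We have $a+\frac13b\leq\ex(T)$.
\end{lemma}

\begin{proof}
Share the weight of each edge equally between its two half-edges. Then $\ex(T)$ is the sum, over the vertices $v$ of $T/G$, of
\[
-w(v)+\sum_{(v,e)}\tfrac12w(e).
\]
At a narrow vertex each wide half-edge contributes at least $1$. If $v$ is wide, then $G_v$ fixes an edge and, by Lemma~\ref{lem:weights}(a), lies in a member of $\cP$. So $v$ has valence $d\geq3$ in $T/G$. Every edge at $v$ has weight at least $w(v)\geq2$, so the contribution of $v$ is at least $(\frac d2-1)w(v)\geq d-2\geq\frac d3$.
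\end{proof}

\begin{lemma}\label{lem:narrow}
There are at most $ka$ orbits of narrow edges outside $F$, and at most $a$ if the action is reduced.
\end{lemma}

\begin{proof}
Call a narrow vertex $v$ \emph{outer} if $v\notin c(v)$, and call the first edge of $p_v$ its \emph{stem}. By \eqref{eq:short} the stem is fixed by $G_v$. Let $m$ be the number of orbits of outer vertices.

A narrow edge $[u,v]$ has $c(u)=c(v)$. Unless it is contained in this subtree, it is the stem of whichever endpoint is further from the subtree. In particular every narrow edge outside $F$ is a stem, so it suffices to bound $m$. It also follows that an edge at an outer vertex $v$ is
\begin{enumerate}[label=(\arabic*)]
\item the stem of $v$; or
\item the stem of an outer neighbour $u$, with $p_u=[u,v]\cup p_v$; or
\item wide.
\end{enumerate}

As $T$ has no vertex of valence $1$, every outer vertex $v$ meets an edge of type (2) or (3). Following an edge of type (2) lengthens the path $p_v$, so by \eqref{eq:short} we eventually reach an outer vertex $u$ which meets a wide edge and has $v\in p_u$. There are at most $a$ orbits of such vertices $u$, and each $p_u$ has at most $k$ vertices outside $c(u)$. Hence $m\leq ka$.

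If the action is reduced, then every outer vertex has valence at least $3$ in $T/G$. The half-edges of the three types at outer vertices number at most $m$, $m$ and $a$ respectively. Hence $3m\leq2m+a$, that is, $m\leq a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ be $k+\frac12$, $\max(k,\frac32)$ or $k$ in cases (i), (ii) and (iii) respectively. We claim that there are at most $\lambda\ex(T)$ orbits of edges outside $F$.

By Lemma~\ref{lem:narrow} their number is at most $ka+\frac12(a+b)$ in case (i), and at most $a+\frac12(a+b)$ in case (ii). Since $\lambda\geq\frac32$ in these cases, the number is at most $\lambda(a+\frac13b)$, and the claim follows from Lemma~\ref{lem:wide}. In case (iii) there are no wide edges, because a wide edge $e$ has $G_e=\overline{G_e}\in\cP$ by Lemma~\ref{lem:weights}(a). So $a=b=0$. Lemma~\ref{lem:narrow} then shows that every edge lies in $F$, and Lemma~\ref{lem:wide} gives $\ex(T)\geq0$. This proves the claim.

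Finally, (M2) gives $0\leq|F/G|\leq k(N-\ex(T))$. As $k\leq\lambda$, the number of edges of $T/G$ is at most
\[
\lambda\bigl(N-\ex(T)\bigr)+\lambda\ex(T)=\lambda N.\qedhere
\]
\end{proof}

\end{document}
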